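# Exact Bounds on Inverted Spin-Charge Separation in a Spin-Imbalanced 1D Fermi Gas with Attractive Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bragg spectroscopy has found that spin waves outrun charge waves in a one-dimensional Fermi gas with moderate attraction. We prove an inequality between the exact spin and charge spectra that holds for any attraction $g$, temperature, trap and spin populations. In a uniform balanced gas, the velocities defined by the mean frequencies of the two spectra obey $v_s^2-v_c^2\ge ng/m$ at every wave vector, and the constant is optimal. With spin imbalance, the shortfall from this value, summed over all modes, is bounded by one combination of free energies. For every smooth probe of finite extent, the inversion therefore survives up to a nonzero polarization in the thermodynamic limit, although any polarization closes the spin gap. The proof is an entropy argument and uses neither integrability, bosonization nor the local density approximation.

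---

Interacting spin-1/2 fermions in one dimension (1D) carry spin and charge in separate collective modes [1]. For repulsion the charge mode is the faster one, as Bragg spectroscopy of $^6$Li has confirmed [2]. Attraction turns the balanced gas into a Luther-Emery liquid with a spin gap [3], and the Bethe ansatz predicts that the order of the two velocities is reversed [4,5].

Kafle *et al.* observed this inversion at one wave vector, $q\simeq0.2k_F$, for scattering lengths down to $-500\,a_0$ [6]. They described their spectra by two independent ideal gases, of pairs and of unpaired atoms, with an assumed polarization $p=0.1$. Cui *et al.* have since developed a Luttinger liquid theory of the polarized gas [7]. They have also calculated the spin spectrum of the balanced gas at the free-fermion point of the bosonized theory, and found that polarization brings the two calculated peaks close together [8]. These spectra are approximate, so they leave open how far the inversion extends in the exact response.

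Rigorous results are available from spin reflection positivity [9,10]. It implies that the spin susceptibility of attractive fermions is at most the charge susceptibility, and Kubo and Kishi bounded the former by the inverse of the attraction [11]. Neither bound gives a minimum separation between the two modes, and both rely on a symmetry that imbalance breaks. In this work we obtain the optimal separation linear in $g$ and control its loss at arbitrary imbalance.

We set $\hbar=k_B=1$ and consider $N_\uparrow$ and $N_\downarrow$ fermions at temperature $T=1/\beta$, with

$$
H=\sum_{i,\sigma}\Big[-\frac{1}{2m}\frac{\partial^2}{\partial x_{i\sigma}^2}+U(x_{i\sigma})\Big]-g\sum_{i,j}\delta(x_{i\uparrow}-x_{j\downarrow}),\qquad g>0. \tag{1}
$$

The gas may be in a hard-wall box, or in any continuous trap $U$ that is bounded below and has $\int e^{-tU}dx<\infty$ for all $t>0$. It may also be on a ring of length $L$ with $U=0$. There we take periodic boundary conditions for odd $N_\sigma$ and antiperiodic ones for even $N_\sigma$. The densities are $n_\sigma(x)$, with $n=n_\uparrow+n_\downarrow$. On the ring, $\gamma=-mg/n$ and $v_F=\pi n/2m$.

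A probe is a real, bounded, Lipschitz, nonconstant profile $f(x)$ with $\int f^2dx=1$. It couples to the charge or spin operator

$$
O_{c,s}=\sum_i f(x_{i\uparrow})\pm\sum_j f(x_{j\downarrow}).
$$

Both channels have the same $f$-sum, $M=\langle[O,[H,O]]\rangle=m^{-1}\int nf'^2dx$, which we take to be nonzero. Their total weights are the variances $S_{c,s}$ of $O_{c,s}$. We define the mean frequencies $\Omega_{c,s}$ by

$$
S_{c,s}=M\,\phi(\Omega_{c,s}^2),\qquad \phi(a)=\frac{\coth(\beta\sqrt a/2)}{2\sqrt a}. \tag{2}
$$

Thus $\Omega$ is the position of a single sharp line with the same weight and $f$-sum as the true spectrum. At $T=0$ it is the centroid of the Bragg spectrum. It is fixed by a ratio of moments, so the signal needs no absolute calibration.

Imbalance enters through the energy

$$
\mathcal D=F(N_\uparrow,N_\downarrow)-\tfrac12F(N_\uparrow,N_\uparrow)-\tfrac12F(N_\downarrow,N_\downarrow)-\frac g2\int(n_\uparrow-n_\downarrow)^2dx . \tag{3}
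$$

The three free energies refer to the same trap and temperature, and the densities are those of the $(N_\uparrow,N_\downarrow)$ gas. For equal populations $\mathcal D=0$.

**Main result.** *Let $\{f_\alpha\}$ be any orthonormal family of probes. Let $\theta_\alpha$ be the ratio $(\Omega_{s,\alpha}^2-\Omega_{c,\alpha}^2)/gM_\alpha$, truncated to the interval $[0,1]$. Then, for all $g>0$, $T\ge0$, $N_\uparrow$ and $N_\downarrow$,*

$$
\sum_\alpha(1-\theta_\alpha)^2\,(gM_\alpha)^2\,\big|\phi'(\Omega_{c,\alpha}^2+gM_\alpha)\big|\;\le\;16\,\mathcal D . \tag{4}
$$

The proof is given in Methods I–III. The weights satisfy

$$
|\phi'(a)|\ge\max\{1/(4a^{3/2}),\;T/a^2\}. \tag{5}
$$

Equation (4) also holds for any mixture of tubes or shots at common $g$ and $T$, with $S$, $M$ and $\mathcal D$ replaced by their averages. Shot noise in the populations is therefore included.

For equal populations, Eq. (4) forces $\theta=1$ for every probe. Hence $\Omega_s^2-\Omega_c^2\ge gM$ in any trap. On the ring we write $q^2=\int f'^2dx$, which is the squared wave vector for a plane wave, and set $v_{c,s}=\Omega_{c,s}/q$. Then

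$$
v_s^2-v_c^2\;\ge\;w\equiv\frac{ng}{m}=\frac{4|\gamma|}{\pi^2}\,v_F^2 . \tag{6}
$$

The splitting predicted at weak coupling is thus a lower bound at every coupling, wave vector and temperature. Its coefficient cannot be increased (Methods IV). At $T=0$, Eq. (6) also gives $S_s/S_c\le(1+w/v_c^2)^{-1/2}$, an exact counterpart of the loss of spin signal reported in Ref. [6].

Now let the ring have polarization $p=(N_\uparrow-N_\downarrow)/N>0$, where $N=N_\uparrow+N_\downarrow$, and put $d=\mathcal D/L$. Take a probe supported in an interval of length $\ell$ that divides $L$. Its $L/\ell$ translates are orthonormal and contribute equally to Eq. (4). Using Eq. (5), we obtain

$$
v_s^2-v_c^2\;\ge\;w-\min\Big\{8\sqrt{d\ell/q}\;(v_c^2+w)^{3/4},\;\;4\sqrt{d\ell/T}\;(v_c^2+w)\Big\}, \tag{7}
$$

whenever the right side is positive.

The system size enters Eq. (7) only through intensive quantities. As $L\to\infty$, $v_c$ stays bounded for a smooth probe, and

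$$
0\le d\le h\,pn,\qquad h=(\mu_\uparrow-\mu_\downarrow)/2, \tag{8}
$$

where $\mu_\sigma$ are the chemical potentials and $h$ stays bounded as $p\to0$ (Methods IV). The correction in Eq. (7) is therefore $O(\sqrt p)$, and it is $O(p)$ when $h\propto p$. For each such probe, the inversion persists over a nonzero range of polarization. This is true even at $T=0$, where an arbitrarily small polarization makes the spin sector gapless.

Some correction for imbalance is necessary, since $S_s=S_c$ when $N_\downarrow=0$. On the ring, the terms of order $g^0$ and $g^1$ cancel in Eq. (3). Both sides of Eq. (4) are then of second order in $g$, so the bound remains informative at weak coupling.

Our bounds concern mean frequencies, including the pair-breaking continuum. These equal the peak positions when the lines are sharp, but they do not locate the maximum of a broad line. They also differ from the velocity parameter in the gapped dispersion relation. We have not evaluated $\mathcal D$ for the tubes of Ref. [6], and we do not claim that the right side of Eq. (7) is positive at $p=0.1$.

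In summary, the spin spectrum of a balanced attractive 1D Fermi gas has a higher mean frequency than the charge spectrum, by at least the weak-coupling amount, at every coupling, temperature and wave vector. Imbalance can reduce this splitting only by an amount fixed by thermodynamic data. Equation (4) can be used as a parameter-free check on measured or calculated spectra.

---

# Methods

## I. Entropy inequality

We first prove a statement about positive measures. It combines two known devices: observation through a Gaussian channel [12], and conditionally independent copies as used in entropy proofs of graph inequalities [13].

Let $\lambda_\uparrow,\lambda_\downarrow$ be nonzero finite positive measures with bounded support in a real separable Hilbert space, and let

$$
Z_{\sigma\sigma'}=\iint e^{g\,x\cdot x'}\lambda_\sigma(dx)\lambda_{\sigma'}(dx').
$$

Draw $(x_\uparrow,x_\downarrow)$ from the probability measure $\pi=e^{g\,x_\uparrow\cdot x_\downarrow}\lambda_\uparrow\lambda_\downarrow/Z_{\uparrow\downarrow}$. Put $\bar x_\sigma=\mathbb E x_\sigma$ and $\xi_\sigma=x_\sigma-\bar x_\sigma$. In an orthonormal basis, define $X_{c,j}=\mathbb E(\xi_{\uparrow j}+\xi_{\downarrow j})^2$ and $X_{s,j}=\mathbb E(\xi_{\uparrow j}-\xi_{\downarrow j})^2$.

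**Lemma 1.** *For any numbers $g_j\in[0,g]$, all but finitely many equal to $g$,*

$$
\sum_j(g-g_j)\Big[X_{s,j}-\frac{X_{c,j}}{1+g_jX_{c,j}}\Big]\le2\ln\frac{Z_{\uparrow\uparrow}Z_{\downarrow\downarrow}}{Z_{\uparrow\downarrow}^2}-2g|\bar x_\uparrow-\bar x_\downarrow|^2. \tag{9}
$$

*Proof.* The supports are bounded, so by dominated convergence it suffices to treat finitely many coordinates. Let $A=\mathrm{diag}(\sqrt{g_j})$, and let $z$ be an independent standard Gaussian vector with density $\mathcal N$. Define

$$
Y=A(\xi_\uparrow+\xi_\downarrow)+z .
$$

Let $\varrho(Y)$ be its density. Let $\pi^Y$ be the conditional law of $(x_\uparrow,x_\downarrow)$ given $Y$, with marginals $\pi^Y_\sigma$.

The measure

$$
\Lambda_{\sigma\sigma'}=e^{g\,x\cdot x'}\,\mathcal N\big(Y-A(x-\bar x_\sigma)-A(x'-\bar x_{\sigma'})\big)\,\lambda_\sigma(dx)\,\lambda_{\sigma'}(dx')\,dY
$$

has total mass $Z_{\sigma\sigma'}$. Write $D(\mu\Vert\Lambda)=\int\ln(d\mu/d\Lambda)\,d\mu$. The Gibbs variational principle states that $\ln Z_{\sigma\sigma'}\ge-D(\mu\Vert\Lambda_{\sigma\sigma'})$ for every probability measure $\mu$, with equality when $\mu\propto\Lambda_{\sigma\sigma'}$. To evaluate it we use

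$$
\ln\mathcal N(Y-A\xi-A\xi')=\ln\mathcal N(Y)+u(\xi,Y)+u(\xi',Y)-\xi\cdot A^2\xi',
$$

where $u(\xi,Y)=Y\cdot A\xi-|A\xi|^2/2$. We also define the finite constants

$$
C=\mathbb E\ln\frac{\mathcal N(Y)}{\varrho(Y)},\qquad I_\sigma=\mathbb E\big[u(\xi_\sigma,Y)-D(\pi_\sigma^Y\Vert\lambda_\sigma)\big].
$$

For $\Lambda_{\uparrow\downarrow}$, the measure $\mu=\varrho(Y)\,dY\,\pi^Y$ gives equality. Mutual information is nonnegative, so

$$
D(\pi^Y\Vert\lambda_\uparrow\otimes\lambda_\downarrow)\ge D(\pi_\uparrow^Y\Vert\lambda_\uparrow)+D(\pi_\downarrow^Y\Vert\lambda_\downarrow).
$$

Therefore

$$
\ln Z_{\uparrow\downarrow}\le C+I_\uparrow+I_\downarrow+g\,\bar x_\uparrow\cdot\bar x_\downarrow+\sum_j(g-g_j)\,\mathbb E\,\xi_{\uparrow j}\xi_{\downarrow j}. \tag{10}
$$

For $\Lambda_{\sigma\sigma}$ we take the trial measure $\mu=\varrho(Y)\,dY\,\pi_\sigma^Y\otimes\pi_\sigma^Y$. Each copy, jointly with $Y$, has the law of $(x_\sigma,Y)$. With $b_\sigma=\mathbb E[\xi_\sigma|Y]$, this gives

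$$
\ln Z_{\sigma\sigma}\ge C+2I_\sigma+g|\bar x_\sigma|^2+\sum_j(g-g_j)\,\mathbb E\,b_{\sigma j}^2. \tag{11}
$$

Add Eq. (11) for the two spins and subtract twice Eq. (10). The constants $C$ and $I_\sigma$ cancel, leaving

$$
\ln\frac{Z_{\uparrow\uparrow}Z_{\downarrow\downarrow}}{Z_{\uparrow\downarrow}^2}-g|\bar x_\uparrow-\bar x_\downarrow|^2\ge\sum_j(g-g_j)\,\mathbb E\big[b_{\uparrow j}^2+b_{\downarrow j}^2-2\xi_{\uparrow j}\xi_{\downarrow j}\big]. \tag{12}
$$

The covariance of $b_{\uparrow j}+b_{\downarrow j}$ with $Y_j$ is $\sqrt{g_j}\,X_{c,j}$, and $Y_j$ has variance $1+g_jX_{c,j}$. The Cauchy-Schwarz inequality gives

$$
\mathbb E[b_{\uparrow j}^2+b_{\downarrow j}^2]\ge\tfrac12\mathbb E(b_{\uparrow j}+b_{\downarrow j})^2\ge\frac12\,\frac{g_jX_{c,j}^2}{1+g_jX_{c,j}} .
$$

Finally, $2\,\mathbb E\,\xi_{\uparrow j}\xi_{\downarrow j}=(X_{c,j}-X_{s,j})/2$. Inserting these two relations in Eq. (12) proves Eq. (9). ∎

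## II. Path integral and the contact limit

One dimension supplies the positivity needed in Lemma 1. With our boundary conditions, each spin component is unitarily equivalent to a gas of impenetrable bosons, and the equivalence preserves all density operators [14]. By the Feynman-Kac formula, the partition function of a single component is the mass of a positive measure on nonintersecting world lines $y_i(\tau)$, $0\le\tau\le\beta$.

Let $\eta\ge0$ be smooth, even and compactly supported, with unit integral, and put $\eta_\epsilon(y)=\eta(y/\epsilon)/\epsilon$. Replace $\delta$ in Eq. (1) by $\delta_\epsilon=\eta_\epsilon*\eta_\epsilon$, and call the result $H_\epsilon$. To the world lines of one component assign the vector

$$
x(y,\tau)=\sum_i\eta_\epsilon\big(y-y_i(\tau)\big)\in L^2(dy\,d\tau).
$$

Its norm is bounded, and the interaction weight is exactly $e^{g\,x_\uparrow\cdot x_\downarrow}$. Let $\lambda_\sigma$ be the image of the path measure for $N_\sigma$ atoms. Then $Z_{\sigma\sigma'}=e^{-\beta F_\epsilon(N_\sigma,N_{\sigma'})}$, and

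$$
|\bar x_\uparrow-\bar x_\downarrow|^2=\beta\,\Vert\eta_\epsilon*(n^\epsilon_\uparrow-n^\epsilon_\downarrow)\Vert_2^2 .
$$

Choose a basis containing the functions $f_\alpha(y)c_k(\tau)$. Here $c_k$, $k\in\mathbb Z$, are the real orthonormal Fourier modes on $[0,\beta]$, with frequencies $|\nu_k|$, where $\nu_k=2\pi Tk$. The variances $X_{c,s}$ are then the Matsubara susceptibilities

$$
\chi_k=\int_0^\beta d\tau\,e^{i\nu_k\tau}\big[\langle O(\tau)O\rangle-\langle O\rangle^2\big]
$$

for the profiles $\eta_\epsilon*f_\alpha$.

We now let $\epsilon\to0$ at fixed particle numbers. In any normalized state, let $r(y)$ be the probability density of $x_{i\uparrow}-x_{j\downarrow}$, and let $\hat K$ be the kinetic energy. The 1D Sobolev inequality gives

$$
\Vert r\Vert_\infty+\Vert r'\Vert_2\le \mathrm{const}\,\langle1+\hat K\rangle .
$$

So $r$ is Hölder continuous with exponent $1/2$. Since the contact term is infinitesimally form bounded by $\hat K$, we have

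$$
\pm(H_\epsilon-H)\le \mathrm{const}\,\sqrt\epsilon\,(H+\mathrm{const}).
$$

Norm-resolvent convergence and the min-max principle now imply that $e^{-\tau H_\epsilon}\to e^{-\tau H}$ in trace norm for every $\tau>0$. Also $\eta_\epsilon*f_\alpha\to f_\alpha$ uniformly. The free energies and susceptibilities therefore converge.

The smoothed densities converge weakly, so their $L^2$ distance has lower limit at least $\Vert n_\uparrow-n_\downarrow\Vert_2$. This is the direction needed in Eq. (9). For any finite set of pairs $(\alpha,k)$ and any $g_{\alpha k}\in[0,g]$, we conclude that

$$
\sum_{\alpha,k}(g-g_{\alpha k})\Big[\chi_{s,\alpha k}-\frac{\chi_{c,\alpha k}}{1+g_{\alpha k}\chi_{c,\alpha k}}\Big]\le4\beta\,\mathcal D. \tag{13}
$$

The empty set gives $\mathcal D\ge0$. If $\mathcal D=0$, a single term with $g_{\alpha k}\uparrow g$ gives $1/\chi_s-1/\chi_c\ge g$. This contains both $\chi_s\le\chi_c$ and the Kubo-Kishi bound, which reads $\chi_s\le1/g$ in our normalization.

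The function $\chi/(1+g_{\alpha k}\chi)$ is concave. By Jensen's inequality, Eq. (13) also holds for susceptibilities and $\mathcal D$ averaged over tubes or shots. The next section applies to such averages without change.

## III. Spin and charge mean frequencies

The Lehmann representation and the $f$-sum rule give

$$
\chi_k=M\int\frac{P(da)}{\nu_k^2+a}+\delta_{k0}\,\chi_{\rm el},\qquad S=T\sum_k\chi_k . \tag{14}
$$

Here $P$ is a probability measure on squared transition frequencies, and $\chi_{\rm el}\ge0$ is the elastic part. We also have $\phi(a)=T\sum_k(\nu_k^2+a)^{-1}$, so $\phi$ is decreasing and convex.

The $k=0$ term gives $|\phi'|\ge T/a^2$. The function $\phi(a)-1/(2\sqrt a)$ is decreasing, which gives $|\phi'|\ge1/(4a^{3/2})$. This proves Eq. (5).

**Lemma 2.** *If $S=M\phi(\Omega^2)$ and $g'\ge0$, then*

$$
T\sum_k\frac{\chi_k}{1+g'\chi_k}\le M\phi(\Omega^2+g'M). \tag{15}
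$$

*Proof.* Write $\chi_k=M/(\nu_k^2+a_k)$. The function $G(t)=\int P(da)/(t+a)$ obeys $(1/G)'\ge1$ by the Cauchy-Schwarz inequality. The elastic part only lowers $a_0$. Hence $a_k$ is positive and nondecreasing in $|k|$.

The differences

$$
e_k=\frac1{\nu_k^2+a_k}-\frac1{\nu_k^2+\Omega^2}
$$

sum to zero by the definition of $\Omega$. They have the sign of $\Omega^2-a_k$. So for some $k_0$ they are nonnegative when $|k|<k_0$ and nonpositive when $|k|\ge k_0$.

The left side of Eq. (15) minus the right side equals $MT\sum_kt_ke_k$, where

$$
t_k=\frac{\nu_k^2+a_k}{\nu_k^2+a_k+g'M}\cdot\frac{\nu_k^2+\Omega^2}{\nu_k^2+\Omega^2+g'M}.
$$

Since $t_k$ is nondecreasing in $|k|$, we have $\sum_kt_ke_k\le t_{k_0}\sum_ke_k=0$. ∎

In Eq. (13), take $g_{\alpha k}=g_\alpha$ independent of $k$ and extend the sum to all $k$. It converges because $\chi_k\le M/\nu_k^2$. Multiplying by $T$ and applying Lemma 2 to the charge channel gives

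$$
\sum_\alpha(g-g_\alpha)M_\alpha\big[\phi(\Omega_{s,\alpha}^2)-\phi(\Omega_{c,\alpha}^2+g_\alpha M_\alpha)\big]\le4\mathcal D. \tag{16}
$$

Choose $g_\alpha=(1+\theta_\alpha)g/2$. Terms with $\theta_\alpha=1$ vanish. For the others, $\Omega_s^2\le\Omega_c^2+\theta gM$. By monotonicity and convexity of $\phi$, the bracket is then at least

$$
\tfrac12(1-\theta)\,gM\,\big|\phi'(\Omega_c^2+gM)\big| .
$$

Since $g-g_\alpha=(1-\theta_\alpha)g/2$, Eq. (4) follows for finite families of probes. Its terms are nonnegative, so it extends to infinite families. The case $T=0$ is the limit $\beta\to\infty$ at fixed size.

## IV. The uniform gas

*Optimality of Eq. (6).* Take $T=0$, $N_\uparrow=N_\downarrow$ odd, and $f=\sqrt{2/L}\cos qx$ with $q=2\pi/L$. At $g=0$ each component has a single line at $\Omega_0=v_Fq$, with susceptibility $(M/2)/(\nu^2+\Omega_0^2)$. First-order perturbation theory gives

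$$
S_c-S_s=4g\int\frac{d\nu}{2\pi}\Big(\frac{M/2}{\nu^2+\Omega_0^2}\Big)^2+O(g^2)=\frac{gM^2}{4\Omega_0^3}+O(g^2).
$$

With $S=M/2\Omega$, this is $\Omega_s^2-\Omega_c^2=gM+O(g^2)$. No larger coefficient is possible.

*Bound on $d$.* We use the standard fact that the free-energy density $\mathsf f(n_\uparrow,n_\downarrow)$ exists and is convex in the thermodynamic limit [15]. Convexity gives

$$
\tfrac12\mathsf f(n_\uparrow,n_\uparrow)+\tfrac12\mathsf f(n_\downarrow,n_\downarrow)\ge\mathsf f(\tfrac n2,\tfrac n2),\qquad
\mathsf f(n_\uparrow,n_\downarrow)-\mathsf f(\tfrac n2,\tfrac n2)\le h\,pn .
$$

Inserting these in Eq. (3) proves Eq. (8). Convexity and spin symmetry also make $h$ nonnegative and nondecreasing in $p$, so it is bounded as $p\to0$.

*Bound on $v_c$.* Equation (14) and Jensen's inequality give $\Omega_c^2\le\int a\,P_c(da)$. For a plane wave and the smooth pair potential $V=-g\delta_\epsilon$, the third-moment sum rule [16] states that

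$$
\int a\,P_c(da)=\frac{q^4}{4m^2}+\frac{6q^2K}{mN}+\frac{2}{mN}\Big\langle\sum_{i,j}V''(y_{ij})\,(1-\cos qy_{ij})\Big\rangle ,
$$

where $y_{ij}=x_{i\uparrow}-x_{j\downarrow}$ and $K=\langle\hat K\rangle$.

The function $\delta_\epsilon''(y)(1-\cos qy)$ has bounded $L^1$ norm and shrinking support, and its integral tends to $q^2$. The pair densities are uniformly Hölder continuous (Sec. II). The last term therefore has a nonpositive upper limit as $\epsilon\to0$.

On the ring, $S_c$ and $M$ are additive over the Fourier components of $f$. Using the convexity of $\phi$ once more, we find for any smooth probe

$$
\Omega_c^2\int f'^2dx\le\frac1{4m^2}\int f'''^2dx+\frac{6K}{mN}\int f''^2dx .
$$

The kinetic energy per atom is bounded at fixed $n$, $T$ and $g$. Hence $v_c$ remains bounded as $L\to\infty$ and $p\to0$, as used after Eq. (7).
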